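\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\textup{op}}
\newcommand{\id}{\textup{id}}
\newcommand{\map}{\textup{map}}
\newcommand{\Ex}{\textup{Ex}^{\infty}}
\mathchardef\mhyphen="2D
\newcommand{\GammaSp}{\Gamma\mhyphen\mathsf{spaces}}
\newcommand{\dSp}{\mathsf{dSpaces}}
\newcommand{\pto}{\nrightarrow}

\begin{document}

\title{Dendroidal spaces, $\Gamma$-spaces and the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
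We give an elementary proof of the theorem of Boavida de Brito and Moerdijk that dendroidal spaces, with the covariant model structure, are Quillen equivalent to special $\Gamma$-spaces. We write down the inverse equivalence as a bar construction, and show that it is an inverse by means of one extra degeneracy.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The aim of this note is to give a short proof of the main theorem of \cite{BM}, which compares $\Gamma$-spaces with dendroidal spaces.

\medskip
Both kinds of object can describe a space with a coherently commutative multiplication. A $\Gamma$-space \cite{Segal} is a diagram of spaces $Y$ on the category $\FF=\Gamma^{\op}$ of finite sets and partial maps. It is \emph{special} if the \emph{Segal map}
\begin{equation}\label{eq:segal}
Y(A)\to Y(\underline 1)^{A}
\end{equation}
is a weak equivalence for every finite set $A$, including the empty one. A dendroidal space \cite{MW,CM} is a presheaf of spaces $X$ on the category $\Omega$ of trees. Write $\lambda(T)$ for the set of leaves of a tree $T$, and $\eta$ for the tree without vertices. We call $X$ \emph{covariant} if the \emph{leaf map}
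\begin{equation}\label{eq:leaf}
X(T)\to X(\eta)^{\lambda(T)}
\end{equation}
is a weak equivalence for every $T$. Taking leaves is a functor $\lambda:\Omega^{\op}\to\FF$, and restriction $\lambda^*$ along it has a left adjoint $\lambda_!$.

\begin{thm}[{\cite[Theorems 1.1 and 7.2]{BM}}]\label{thm:main}
Give $\dSp$ the covariant localisation of the projective complete Segal model structure, and give $\GammaSp$ the special localisation of the projective model structure. Then
\[
\lambda_!:\dSp\rightleftarrows\GammaSp:\lambda^*
\]
is a Quillen equivalence.
\end{thm}

The original proof computes the derived unit of this adjunction. For that it needs a dendroidal Yoneda lemma, an unstable form of the Barratt--Priddy--Quillen theorem, and a reduction to representables. A shorter route was found by Walde \cite{Walde}, who deduces the equivalence of the underlying $\infty$-categories from the stronger statement that $\lambda$ is an $\infty$-categorical localisation. His method is to graft corollas onto a tree, prove a universal property of the result, infer that the fibres of $\lambda$ are cofinal in its comma categories, and conclude by Kan extension of quasi-categories.

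The proof below needs none of these steps, because it starts from a formula for the inverse. A string of partial maps $A_0\pto\cdots\pto A_n$ can be drawn as a forest $\omega(A_0\pto\cdots\pto A_n)$ whose edges at level $i$ are the elements of $A_i$. Evaluate a dendroidal space $X$ on a forest by taking the product over its trees, and put
\begin{equation}\label{eq:G}
GX(A)=\Big|\,[n]\mapsto\coprod_{A_0\pto\cdots\pto A_n\pto A}X\big(\omega(A_0\pto\cdots\pto A_n)\big)\Big|\;.
\end{equation}

\begin{thm}\label{thm:inverse}
The functor $G$ preserves objectwise weak equivalences, and takes covariant dendroidal spaces to special $\Gamma$-spaces. For $X$ covariant and $Y$ special there are natural objectwise weak equivalences
\[
X\longleftarrow B\underline X\longrightarrow\lambda^*GX
\qquad\text{and}\qquad
Y\longleftarrow B\underline Y\longrightarrow G\lambda^*Y\;,
\]
where $B\underline X$ and $B\underline Y$ are the usual bar resolutions.
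\end{thm}

The reason is that each value of each of these bar constructions is weakly equivalent to a single summand, the one indexed by an identity arrow. On that summand the two right-pointing arrows are the maps \eqref{eq:leaf} and \eqref{eq:segal} themselves. Theorem \ref{thm:main} follows formally, and so does its stable form.

\begin{cor}[{\cite[Corollary 7.4]{BM}}]\label{cor:stable}
The pair $(\lambda_!,\lambda^*)$ remains a Quillen equivalence after localising further to the stable model structure on $\dSp$ and the very special model structure on $\GammaSp$.
\end{cor}

The two ingredients of \eqref{eq:G} are known. The forests $\omega$ were introduced by Heuts, Hinich and Moerdijk \cite{HHM}, and we use the version with nullary vertices of Hinich and Moerdijk \cite[\S3.1]{HiM}. The bar construction is the rectification functor of Lurie \cite[\S3.2.5]{Lurie} and Heuts and Moerdijk \cite{HeM}, applied to simplicial spaces. Closest to their combination is the theorem of Pratali \cite[Theorem 2.10]{Pratali} that restriction along $\omega$ identifies dendroidal with operadic left fibrations; she derives it from the equivalence of two models of $\infty$-operads proved in \cite{HiM}. We use no theorem from these papers. What we add is the direct verification that $G$ inverts $\lambda^*$. It rests on one observation: for a string of trees $T_0\gets\cdots\gets T_n$, the forest made from their sets of leaves maps back to $T_0$.

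\medskip
The note is arranged as follows. Section \ref{sec:review} lists the standard facts we quote and proves a lemma on bar constructions. Section \ref{sec:dend} recalls the covariant model structure and identifies its fibrant objects. The results above are proved in Section \ref{sec:gamma}. Section \ref{sec:reduced} carries Theorem \ref{thm:main} over to the reduced $\Gamma$-spaces of Bousfield and Friedlander.

\section{Review of diagrams of spaces}\label{sec:review}

In this section we fix the general tools; trees play no role yet. A \emph{space} is a simplicial set, and a \emph{diagram} on a small category is a covariant functor to spaces. Unless qualified, a weak equivalence of diagrams is an objectwise one.

\subsection{Realisation}
The realisation $|D_\bullet|$ of a simplicial space is its diagonal. We use two classical facts.
\begin{enumerate}
\item[(R1)] Coproducts, finite products and realisation preserve weak equivalences \cite[\S IV.1]{GJ}.
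\item[(R2)] If an augmented simplicial space $D_\bullet\to D_{-1}$ has an extra degeneracy, that is, maps $s_{n+1}:D_n\to D_{n+1}$ for $n\geq-1$ extending the simplicial identities, then the composite $D_{-1}\to D_0\to|D_\bullet|$ is a weak equivalence \cite[\S4.5]{Riehl}.
\end{enumerate}

\subsection{The bar construction}
A \emph{string} of length $n$ in a small category $\cC$ is a functor $c:[n]\to\cC$, written $c_0\to\cdots\to c_n$. Objects are strings of length zero.

\begin{defn}
A \emph{system} $E$ on $\cC$ consists of a space $E(c)$ for each string $c:[n]\to\cC$, and a map $\theta^*:E(c)\to E(c\theta)$ for each $\theta:[m]\to[n]$ in $\Delta$, compatible with composition and identities. It is a \emph{left system} if the restriction $E(c)\to E(c_0)$ is a weak equivalence for every $c$.
\end{defn}

For example, any diagram $Z$ on $\cC$ gives a left system $\underline Z(c)=Z(c_0)$, in which $\theta^*$ is induced by $c_0\to c_{\theta(0)}$. In the other direction, a system $E$ gives a diagram $BE$, with
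\[
BE(d)=|B_\bullet E(d)|\;,\qquad B_nE(d)=\coprod_{c_0\to\cdots\to c_n\to d}E(c_0\to\cdots\to c_n)\;.
\]
Here $\theta:[m]\to[n]$ maps the summand of $(c,\,c_n\to d)$ by $\theta^*$ to the summand of $(c\theta,\,c_{\theta(m)}\to c_n\to d)$, and an arrow $d\to d'$ acts on the indices by composition. Let
\[
j_d:E(d)\to B_0E(d)\to BE(d)
\]
be the inclusion of the summand indexed by $\id_d$.

\begin{lem}\label{lem:bar}
If $E$ is a left system, then $j_d$ is a weak equivalence.
\end{lem}

\begin{proof}
For $n\geq-1$, put
\[
D_n=\coprod_{c_0\to\cdots\to c_n\to d}E(c_0\to\cdots\to c_n\to d)\;,
\]
so that $D_{-1}=E(d)$. Deleting and repeating the objects $c_i$ makes this an augmented simplicial space, and repeating $d$ is an extra degeneracy. Thus $E(d)\to|D_\bullet|$ is a weak equivalence by (R2).

Restriction to $c_0\to\cdots\to c_n$ defines a simplicial map $D_\bullet\to B_\bullet E(d)$ which is the identity on indexing sets. On each summand it is a weak equivalence, since source and target both restrict to $E(c_0)$ by weak equivalences. So $|D_\bullet|\to BE(d)$ is a weak equivalence by (R1). The composite $E(d)\to|D_\bullet|\to BE(d)$ is $j_d$.
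\end{proof}

We will apply the lemma twice, in the following form.

\begin{cor}\label{cor:bar}
Let $f:\cC\to\cD$ be a functor, $Z$ a diagram on $\cC$, and $E$ a left system on $\cD$. Suppose given maps $\phi_c:\underline Z(c)\to E(fc)$, one for each string $c$ in $\cC$, which commute with all $\theta^*$ and are weak equivalences when $c$ has length zero. Then there are weak equivalences of diagrams
\[
Z\xleftarrow{\;\epsilon\;}B\underline Z\xrightarrow{\;\phi_*\;}f^*BE\;,
\]
natural in $(Z,E,\phi)$.
\end{cor}

\begin{proof}
Consider the summand $Z(c_0)$ indexed by $c_0\to\cdots\to c_n\to d$. Let $\epsilon$ map it to $Z(d)$ along the composite arrow, and let $\phi_*$ map it by $\phi_c$ to the summand indexed by $fc_0\to\cdots\to fc_n\to fd$. Both maps are simplicial and natural in $d$. They satisfy $\epsilon j_d=\id$ and $\phi_*j_d=j_{fd}\,\phi_d$, so both are weak equivalences by Lemma \ref{lem:bar}.
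\end{proof}

\subsection{Localised model structures}
In the projective model structure on diagrams, fibrations and weak equivalences are objectwise. Restriction along any functor is therefore right Quillen.

A left Bousfield localisation of a left proper model category has the same trivial fibrations as the original. Its fibrant objects are the original fibrant objects which are local. Between these, the weak equivalences and the fibrations are the original ones \cite[3.4.1, 3.2.13, 3.3.16]{Hirschhorn}. A right adjoint is right Quillen as soon as it preserves trivial fibrations and fibrations between fibrant objects \cite[8.5.4]{Hirschhorn}. It is then a Quillen equivalence if its derived functor is an equivalence \cite[1.3.13]{Hovey}. Together these give the usual criterion:
\begin{enumerate}
\item[(Q)] A right Quillen functor which preserves local fibrant objects is right Quillen for the localisations. It is a Quillen equivalence between them if it induces an equivalence between the categories of local fibrant objects with the original weak equivalences inverted.
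\end{enumerate}

\section{Dendroidal spaces}\label{sec:dend}

We follow the conventions of \cite{MW}. A tree is finite and rooted, and each vertex has one output edge and a possibly empty set of input edges. A \emph{leaf} is an edge which is not the output of a vertex. An edge $a$ lies \emph{above} an edge $e$ if the path from $a$ to the root contains $e$; this includes the case $a=e$. A \emph{corolla} is a tree with one vertex. To keep $\Omega$ and $\FF$ small, we take all finite sets to be hereditarily finite.

The vertices of a tree $T$ freely generate a symmetric operad $\Omega(T)$ coloured by the edges. It has one operation with inputs $e_1,\dots,e_k$ and output $e$ if these are the distinct leaves and the root of a subtree, and none otherwise. A morphism $S\to T$ in $\Omega$ is an operad map $\Omega(S)\to\Omega(T)$. Equivalently, it is a function on edges which takes the inputs and output of each vertex of $S$ to those of an operation of $\Omega(T)$. In particular, equality of morphisms can be tested on edges.

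\medskip
Write $\Omega[T]$ for the presheaf represented by $T$. Its Segal core $Sc[T]$ is the union of the corollas at the vertices of $T$, with $Sc[\eta]=\Omega[\eta]$. A dendroidal space $X$ is \emph{Segal} if it is local for all the inclusions $Sc[T]\to\Omega[T]$. Let $i^*X$ be the simplicial space obtained by restricting $X$ to linear trees, and let $J$ be the nerve of the contractible groupoid on two objects. A Segal $X$ is \emph{complete} if the map of derived mapping spaces $\RR\map(J,i^*X)\to\RR\map(\Delta[0],i^*X)$ is a weak equivalence.

Localising the projective model structure for these two conditions gives the complete Segal model structure \cite{CM,BM}. The \emph{covariant model structure} is its further localisation at the leaf inclusions
\[
\coprod_{\lambda(T)}\Omega[\eta]\to\Omega[T]\;.
\]
To be local for the leaf inclusions is to be covariant in the sense of \eqref{eq:leaf}. It is well known that the other two conditions are then redundant; here is a direct argument.

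\begin{lem}\label{lem:fibrant}
A covariant dendroidal space is Segal and complete. Hence the fibrant objects of the covariant model structure are the covariant dendroidal spaces whose values are Kan complexes.
\end{lem}

\begin{proof}
The conditions are invariant under weak equivalence, so we may take $X$ fibrant in the injective model structure, whose cofibrations are the monomorphisms. Then $\map(-,X)$ computes derived mapping spaces and sends leaf inclusions to trivial fibrations.

Starting from the leaves of $T$, build $Sc[T]$ by attaching one corolla at a time, each after all those above it. Each step is a pushout of the leaf inclusion of a corolla. So the second map in
\[
X(T)\to\map(Sc[T],X)\to X(\eta)^{\lambda(T)}
\]
is a trivial fibration. The composite is a weak equivalence, hence so is the first map, and $X$ is Segal.

The degeneracy $(i^*X)_0\to(i^*X)_n$ is a section of the leaf map of a linear tree. Thus $i^*X$ is weakly equivalent to the constant simplicial space $X(\eta)$. The completeness map becomes evaluation $\map(J,X(\eta))\to X(\eta)$ at a vertex of the simplicial set $J$. This is a weak equivalence because $J$ is contractible.
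\end{proof}

\section{$\Gamma$-spaces and dendroidal spaces}\label{sec:gamma}

The component of the Segal map \eqref{eq:segal} at $a\in A$ is induced by the partial map from $A$ to the one-point set $\underline 1$ which is defined only at $a$. The \emph{special model structure} is the localisation of the projective one at the corresponding maps $\coprod_A\FF(\underline 1,-)\to\FF(A,-)$. Its fibrant objects are the special $\Gamma$-spaces whose values are Kan complexes.

For $\alpha:S\to T$ in $\Omega$, the partial map $\lambda(\alpha):\lambda(T)\pto\lambda(S)$ sends $a$ to $b$ precisely when $a$ lies above $\alpha(b)$. Taking $S=\eta$, we see that the leaf map of $\lambda^*Y$ at $T$ is the Segal map of $Y$ at $\lambda(T)$. Every finite set is the set of leaves of a corolla, so
\begin{equation}\label{eq:iff}
Y\text{ is special}\quad\Longleftrightarrow\quad\lambda^*Y\text{ is covariant.}
\end{equation}

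\subsection{The forest of a string}
A \emph{forest} is a finite, possibly empty, disjoint union of trees. A map of forests sends each component of the source to some component of the target by a morphism of $\Omega$. A dendroidal space $X$ extends to a presheaf on forests by $X(F)=\prod_TX(T)$, where $T$ runs over the components of $F$.

\begin{defn}[{\cite{HHM,HiM}}]
Let $A_\bullet=(A_0\pto\cdots\pto A_n)$ be a string in $\FF$. The forest $\omega(A_\bullet)$ has an edge $(i,a)$ for each $0\leq i\leq n$ and $a\in A_i$. For each $i\geq1$ and $b\in A_i$ it has a vertex with output $(i,b)$, whose inputs are the edges $(i-1,a)$ with $a\mapsto b$.
\end{defn}

Thus $(i,a)$ lies above $(k,b)$ if and only if $i\leq k$ and $A_i\pto A_k$ sends $a$ to $b$. An element $b$ with empty preimage carries a nullary vertex, so the leaves of $\omega(A_\bullet)$ are exactly the edges of level $0$. We identify them with the elements of $A_0$. If $n=0$, the forest consists of one copy of $\eta$ for each element of $A_0$.

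Each $\theta:[m]\to[n]$ gives a map of forests
\[
\omega(\theta):\omega(A_\bullet\theta)\to\omega(A_\bullet)\;,\qquad(i,a)\mapsto(\theta(i),a)\;.
\]
Indeed, the vertex with output $(i,b)$ goes to the subtree which has root $(\theta(i),b)$ and extends up to the edges of level $\theta(i-1)$. The formula respects composition and identities. So a dendroidal space $X$ gives a system $X\omega$ on $\FF$, and the functor \eqref{eq:G} is
\[
GX=B(X\omega)\;.
\]
The restriction $X(\omega(A_\bullet))\to X(\omega(A_0))=X(\eta)^{A_0}$ is the product of the leaf maps of the components of $\omega(A_\bullet)$. Hence, by (R1),
\begin{equation}\label{eq:left}
X\text{ is covariant}\quad\Longrightarrow\quad X\omega\text{ is a left system.}
\end{equation}

\subsection{Two comparison maps}
To use Corollary \ref{cor:bar}, we extend the leaf map and the Segal map from objects to strings.

\begin{lem}\label{lem:kappa}
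Let $X$ be a dendroidal space. There are maps
\[
\kappa^*:X(T_0)\to X(\omega(\lambda T_\bullet))\;,
\]
one for each string $T_\bullet$ in $\Omega^{\op}$, which commute with all $\theta^*$ and are the leaf maps in length zero.
\end{lem}

\begin{proof}
For $i\leq k$, write $\alpha_{i,k}:T_k\to T_i$ for the morphism of $\Omega$ given by the string. Define
\[
\kappa_{T_\bullet}:\omega(\lambda T_\bullet)\to T_0\;,\qquad(i,a)\mapsto\alpha_{0,i}(a)\;.
\]
To see that this is a map of forests, consider the vertex with output $(i,b)$, and put $e=\alpha_{i-1,i}(b)$. By the definition of $\lambda$, its inputs are the edges $(i-1,a)$ where $a$ is a leaf of $T_{i-1}$ above $e$. These $a$ are the leaves of the subtree consisting of everything above $e$, so they are the inputs of an operation of $\Omega(T_{i-1})$ with output $e$. The operad map $\alpha_{0,i-1}$ takes it to an operation of $\Omega(T_0)$ with inputs $\alpha_{0,i-1}(a)$ and output $\alpha_{0,i}(b)$, as required.

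For $\theta:[m]\to[n]$ we have
\[
\kappa_{T_\bullet}\circ\omega(\theta)=\alpha_{0,\theta(0)}\circ\kappa_{T_\bullet\theta}\;,
\]
since both sides send $(i,a)$ to $\alpha_{0,\theta(i)}(a)$. In length zero, $\kappa$ is the inclusion of the leaves. Now apply $X$.
\end{proof}

\begin{lem}\label{lem:rho}
Let $Y$ be a $\Gamma$-space. There are maps
\[
\rho:Y(A_0)\to(\lambda^*Y)(\omega(A_\bullet))\;,
\]
one for each string $A_\bullet$ in $\FF$, which commute with all $\theta^*$ and are the Segal maps in length zero.
\end{lem}

\begin{proof}
The target is $\prod_TY(\lambda(T))$, taken over the components $T$ of $\omega(A_\bullet)$. Let $p_T:A_0\pto\lambda(T)$ be the identity on $\lambda(T)\subset A_0$ and undefined elsewhere, and let $\rho$ have components $Y(p_T)$. In length zero this is the Segal map.

Suppose that $\omega(\theta)$ restricts to $\beta:S\to T$ on a component $S$ of $\omega(A_\bullet\theta)$, and let $g:A_0\pto A_{\theta(0)}$ be the composite in the string. Compatibility with $\theta^*$ follows from the equation $\lambda(\beta)\,p_T=p_S\,g$. This holds because either side sends $a\in A_0$ to $b\in\lambda(S)$ exactly when $(0,a)$ lies above $(\theta(0),b)$ in $\omega(A_\bullet)$.
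\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
The functor $G$ preserves weak equivalences by (R1).

Let $X$ be covariant. By \eqref{eq:left} and Lemma \ref{lem:kappa}, Corollary \ref{cor:bar} applies with $f=\lambda$, $Z=X$, $E=X\omega$ and $\phi=\kappa^*$. It gives weak equivalences
\[
X\gets B\underline X\to\lambda^*GX\;.
\]
In particular $\lambda^*GX$ is covariant, so $GX$ is special by \eqref{eq:iff}.

Let $Y$ be special. By \eqref{eq:iff}, \eqref{eq:left} and Lemma \ref{lem:rho}, the same corollary applies with $f=\id_\FF$, $Z=Y$, $E=(\lambda^*Y)\omega$ and $\phi=\rho$. It gives weak equivalences
\[
Y\gets B\underline Y\to G\lambda^*Y\;.
\]
Both zigzags are natural, since $\kappa^*$ is natural in $X$ and $\rho$ is natural in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $\lambda^*$ is right Quillen for the projective model structures. It preserves local fibrant objects by \eqref{eq:iff} and Lemma \ref{lem:fibrant}. Let $\Ex$ be Kan's fibrant replacement functor, applied objectwise. By Theorem \ref{thm:inverse}, the functor $\Ex G$ preserves weak equivalences and local fibrant objects. Since $\Ex$ commutes with $\lambda^*$, applying it to the two zigzags of that theorem shows that $\Ex G$ and $\lambda^*$ become inverse equivalences on local fibrant objects once the weak equivalences are inverted. The result follows from (Q).
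\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $C_2$ be the corolla with two leaves. The local objects for the stable model structure \cite{BN,BM} are the covariant $X$ for which restriction to the root and to one leaf is a weak equivalence $X(C_2)\to X(\eta)^2$. The functor $\lambda$ sends these two edge inclusions to the total map $\underline 2\to\underline 1$ and to one of the projections $\underline 2\pto\underline 1$. So, for a special $Y$, this condition on $\lambda^*Y$ is the definition of a very special $\Gamma$-space. Because $\lambda^*GX$ is weakly equivalent to $X$, the functor $G$ also preserves the new local objects. The previous proof now applies unchanged.
\end{proof}

\begin{rem}
The generalised Reedy model structures considered in \cite{BM} also have the objectwise weak equivalences, and their fibrations are objectwise fibrations. The identity functors are therefore Quillen equivalences between them and the projective ones, before and after localising. So either choice presents the homotopy theories compared here.
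\end{rem}

\section{Reduced $\Gamma$-spaces}\label{sec:reduced}

Bousfield and Friedlander work with \emph{reduced} $\Gamma$-spaces, those for which $Y(\varnothing)$ is a point. These are canonically pointed, since $\varnothing$ is a zero object of $\FF$. In their strict model structure \cite[\S3]{BF} the weak equivalences are objectwise, and every fibration is an objectwise fibration. Its special localisation has the strictly fibrant special objects as fibrant objects. We end by checking that Theorem \ref{thm:main} holds in this setting too.

\begin{prop}
The functor $\lambda^*$ is a right Quillen equivalence from reduced $\Gamma$-spaces, with the special localisation of the strict model structure, to $\dSp$ with the covariant model structure.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main} it is enough to show that the inclusion of reduced $\Gamma$-spaces into all $\Gamma$-spaces is a right Quillen equivalence for the special model structures. The inclusion has a left adjoint $Y\mapsto\overline Y$, where $\overline Y(A)$ is the pushout of $*\gets Y(\varnothing)\to Y(A)$. It is right Quillen from the strict to the projective model structure, and it preserves local fibrant objects.

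The map $Y(\varnothing)\to Y(A)$ is a split monomorphism. If $Y$ is special then $Y(\varnothing)$ is weakly contractible, so the unit $Y\to\overline Y$ is a weak equivalence. If $Y$ is reduced, the unit is an isomorphism. Hence $Y\mapsto\overline Y$, followed by strict fibrant replacement, is inverse to the inclusion on the homotopy categories of local fibrant objects, and (Q) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} M.~Ba\v{s}i\'c and T.~Nikolaus. Dendroidal sets as models for connective spectra. \emph{J. K-Theory} 14 (2014), 387--421.

\bibitem{BM} P.~Boavida de Brito and I.~Moerdijk. Dendroidal spaces, $\Gamma$-spaces and the special Barratt--Priddy--Quillen theorem. arXiv:1701.06459, 2017.

\bibitem{BF} A.~K. Bousfield and E.~M. Friedlander. Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets. In \emph{Geometric applications of homotopy theory II}, Lecture Notes in Math. 658, Springer, 1978, 80--130.

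\bibitem{CM} D.-C. Cisinski and I.~Moerdijk. Dendroidal Segal spaces and $\infty$-operads. \emph{J. Topol.} 6 (2013), 675--704.

\bibitem{GJ} P.~G. Goerss and J.~F. Jardine. \emph{Simplicial homotopy theory}. Progress in Math. 174, Birkh\"auser, 1999.

\bibitem{HHM} G.~Heuts, V.~Hinich and I.~Moerdijk. On the equivalence between Lurie's model and the dendroidal model for infinity-operads. \emph{Adv. Math.} 302 (2016), 869--1043.

\bibitem{HeM} G.~Heuts and I.~Moerdijk. Left fibrations and homotopy colimits. \emph{Math. Z.} 279 (2015), 723--744.

\bibitem{HiM} V.~Hinich and I.~Moerdijk. On the equivalence of Lurie's $\infty$-operads and dendroidal $\infty$-operads. arXiv:2206.14033, 2022.

\bibitem{Hirschhorn} P.~S. Hirschhorn. \emph{Model categories and their localizations}. Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Hovey} M.~Hovey. \emph{Model categories}. Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

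\bibitem{Lurie} J.~Lurie. \emph{Higher topos theory}. Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{MW} I.~Moerdijk and I.~Weiss. Dendroidal sets. \emph{Algebr. Geom. Topol.} 7 (2007), 1441--1470.

\bibitem{Pratali} F.~Pratali. A straightening-unstraightening equivalence for $\infty$-operads. arXiv:2501.05263, 2025.

\bibitem{Riehl} E.~Riehl. \emph{Categorical homotopy theory}. New Math. Monogr. 24, Cambridge Univ. Press, 2014.

\bibitem{Segal} G.~Segal. Categories and cohomology theories. \emph{Topology} 13 (1974), 293--312.

\bibitem{Walde} T.~Walde. 2-Segal spaces as invertible $\infty$-operads. \emph{Algebr. Geom. Topol.} 21 (2021), 211--246. arXiv:1709.09935.

\end{thebibliography}

\end{document}
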